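\documentclass[12pt,reqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\sS}{\sigma_{\mathsf S}}
\newcommand{\sE}{\sigma_{\mathsf E}}
\newcommand{\sN}{\sigma_{\mathsf N}}
\newcommand{\sW}{\sigma_{\mathsf W}}

\title[A Short Proof of the Stochastic Six Vertex Limit Shape]{A Short Proof of the Limit Shape Theorem for the Stochastic Six Vertex Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given that the stochastic 6-vertex model on a cylinder, with arbitrary fixed data at the lower end and a free upper end, has a limit shape whose slope is the entropy solution of a Burgers type equation. The proof rests on a maximum principle for the height function, obtained by comparison with Bernoulli states in a square. The convergence is uniform in the boundary data, with exponentially small exceptional probability.
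\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A state of the 6-vertex model is a family of lattice paths, or equivalently a height function. For the stochastic weights of Gwa and Spohn \cite{GS} the paths can be read as trajectories of particles, with the vertical direction as time. On a large domain the rescaled height function concentrates near a deterministic surface, its limit shape.

An equation for this surface was predicted in \cite{GS}, and the case of step data was settled by Borodin, Corwin and Gorin \cite{BCG}. Reshetikhin and Sridhar \cite{RS} considered a cylinder with a fixed configuration at the bottom and the uniform boundary state at the top. Assuming the variational principle for the 6-vertex model, they found that the horizontal slope $\rho$ of the limit shape satisfies
\begin{equation}\label{eq:burgers}
\rho_y=\pa_x F(\rho)=\frac{1-v^2}{(1+v\rho)^2}\,\rho_x,
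\qquad F(s)=\frac{s+v}{1+vs},\qquad v=\frac{b_1-b_2}{2-b_1-b_2}.
\end{equation}
Aggarwal \cite[Theorem 1.1]{A2} gave an unconditional proof, valid also after shocks have formed. He classifies the translation invariant stationary measures of the model on the line, following \cite{Li}. He then treats two-sided Bernoulli data by the method of \cite{AV}, reaches general data by the scheme of \cite{BGRS}, and transfers the result to the cylinder.

Our purpose is to prove the unconditional statement by a shorter route. In a square, we run a copy of the model with Bernoulli boundary data, using the same randomness as the original. The height function of the copy is close to a plane $sx+F(s)y$, and the difference of the two height functions obeys an approximate maximum principle. It follows that the height function stays below smooth supersolutions of $\varphi_y=F(\varphi_x)$ and above smooth subsolutions. Two explicit choices of such functions squeeze it onto the Hopf--Lax solution. The argument needs no infinite volume dynamics, classification of stationary measures, microscopic Riemann problem, compactness argument or Bethe ansatz. Its outside inputs are the inequalities of Hoeffding and Jensen and the theorem of Rademacher. We do not address the variational principle itself, or the local statistics obtained in \cite{A2}.

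The ingredients have precedents, although each is proved here in the form in which it is used. The invariance of the Bernoulli states is in \cite[Lemma A.2]{A1}. Our coupling is the usual basic coupling. Lemma \ref{lem:lines} is a version for the cylinder of the approximate height monotonicity of Aggarwal, Corwin and Hegde \cite[Proposition D.4]{ACH}; see also \cite[Section 2]{DH}. We claim no novelty for that property or for its mechanism, the annihilation of opposite discrepancies, which goes back to \cite{Li}. Deducing a Hamilton--Jacobi limit from monotonicity and the behaviour of planes is the strategy of \cite{BaS} for numerical schemes, and of \cite{Rez}, \cite{LT}, \cite{Le} for growth models; see \cite{Se} for Hopf--Lax limits. The treatment of the Hopf--Lax formula, including its smoothing by convolution, is classical. Our contribution is to combine these ideas into a direct proof on the finite cylinder.

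The first section fixes notation. In the second we sample the model with independent tiles and introduce the Bernoulli states. The third section proves the maximum principle and the limit shape theorem, and the fourth gives an example. Appendix A compares the tile model with the Boltzmann measure. Appendix B proves the facts we need about the Hopf--Lax formula.

\section{The 6-vertex model}

\subsection{The Model on the Cylinder}

\subsubsection{Configurations and Weights}
We label faces by their centers $(m,n)\in\ZZ\times\{0,\dots,N\}$, so that the vertices are the points $(m+\frac12,n-\frac12)$ with $1\le n\le N$. The cylinder is the quotient by $m\sim m+M$. A \emph{configuration} $\sigma$ gives each edge of the cylinder a spin, $+1$ if the edge is occupied and $-1$ if it is empty. At each vertex the spins of the south, east, north and west edges satisfy the ice rule
\[
\sS+\sE=\sN+\sW .
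\]
The occupied edges form paths running up and to the left, so we call the south and east edges \emph{incoming} and the other two \emph{outgoing}.

A vertex met by no path or by two paths has weight $1$. A vertex met by one path has the following weight:\footnote{The two kinds of turns alternate around each row of the cylinder, so exchanging their weights does not change the model.}
\[
\begin{array}{c|c|c|c}
\text{east to west} & \text{east to north} & \text{south to north} & \text{south to west}\\ \hline
b_1 & 1-b_1 & b_2 & 1-b_2
\end{array}
\]
The weight $W(\sigma)$ is the product of the vertex weights. Throughout, $b_1,b_2\in[0,1)$ and $b_1\neq b_2$, so that $0<|v|<1$.

\subsubsection{Boundary Conditions}
Fix the spins $\eta$ on the $M$ edges at the lower end. The uniform boundary state at the upper end leaves the spins there free. The Boltzmann measure is therefore $\mu_\eta(\sigma)=W(\sigma)/Z$, where $Z$ is the total weight of the configurations with lower boundary $\eta$.

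\subsubsection{The Height Function}
Set $h(0,0)=0$, and let $h$ increase by $\sigma_e$ on a step to the right or upward across the edge $e$. By the ice rule this defines $h$ on $\ZZ\times\{0,\dots,N\}$, and $h(m+M,n)-h(m,n)$ is constant.

Reversing all spins exchanges $b_1$ and $b_2$. It acts by
\begin{equation}\label{eq:flip}
h\mapsto -h,\qquad v\mapsto -v,\qquad F(s)\mapsto -F(-s).
\end{equation}

\subsection{The Thermodynamic Limit}
Fix $L,T>0$. For a mesh $\epsilon>0$ put $M=\lfloor L/\epsilon\rfloor$ and $N=\lfloor T/\epsilon\rfloor$. The \emph{normalized height function} is
\[
\varphi(\epsilon m,\epsilon n)=\epsilon\, h(m,n)\qquad\text{on }\ \Lambda_\epsilon=\epsilon\,(\ZZ\times\{0,\dots,N\}).
\]
Let $\chi_\eta:\RR\to\RR$ be the piecewise linear interpolation of $\varphi(\cdot,0)$. It is $1$-Lipschitz and is determined by $\eta$.

Boundary conditions $\eta=\eta(\epsilon)$ \emph{stabilize} to $\chi$ if $\chi_\eta\to\chi$ uniformly on $[0,L]$ as $\epsilon\to0$. We extend $\chi$ to $\RR$ so that $\chi'$ is $L$-periodic. The convergence is then uniform on every bounded interval.

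\section{Stochastic Weights and Bernoulli States}

\subsection{Sampling by Tiles}
Independently at each vertex of the cylinder, place one of four \emph{tiles}. A tile is a map from the incoming spins to the outgoing ones:
\[
\begin{array}{l|c|c}
\text{tile} & (\sN,\sW) & \text{probability}\\ \hline
\text{cross} & (\sS,\sE) & b_1b_2\\
\text{elbow} & (\sE,\sS) & (1-b_1)(1-b_2)\\
\text{sorting up} & (\max(\sS,\sE),\,\min(\sS,\sE)) & (1-b_1)b_2\\
\text{sorting left} & (\min(\sS,\sE),\,\max(\sS,\sE)) & b_1(1-b_2)
\end{array}
\]
All four maps are order preserving and conserve the sum of the spins. A lone path from the east goes straight with probability $b_1$, and a lone path from the south with probability $b_2$. Hence the weight of a configuration is the probability that it agrees with all the tiles. We write $\PP$ for probabilities in the tile model, and set
\[
q=\PP(\text{not an elbow})<1,\qquad \theta=\PP(\text{cross}\mid\text{not an elbow})<1 .
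\]

Let $\Omega$ be the event that every row contains an elbow. The west spin of an elbow does not depend on its east spin. So on $\Omega$ we can fill in the rows from the bottom, in each row starting at an elbow and moving to the left. This gives the unique configuration $\sigma$ with lower boundary $\eta$ that agrees with the tiles. Its law is very close to $\mu_\eta$, as we check in Appendix \ref{app:tiles}:

\begin{lemma}\label{lem:tiles}
For every set $\mathcal B$ of configurations,
$\mu_\eta(\mathcal B)\le \PP(\Omega\cap\{\sigma\in\mathcal B\})+2Nq^M$.
\end{lemma}

\subsection{Bernoulli States in a Square}\label{sec:square}
Fix a face $z=(m,n)$ and an integer $k$ with $1\le k\le n$ and $k<M$. The square
\[
Q=[m,m+k]\times[n-k,n]
\]
has $z$ as its upper left corner. It contains $(k+1)^2$ face centers, and $k^2$ vertices which are distinct on the cylinder. Let $B=B_k(z)$ be the set of faces on its bottom and right sides. The $2k$ edges crossing these two sides are the \emph{entry edges}; see Figure \ref{fig:square}.

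\begin{figure}[h]
\begin{tikzpicture}[scale=.8]
\foreach \i in {0.5,1.5,2.5,3.5}{\draw[gray] (\i,0)--(\i,4); \draw[gray] (0,\i)--(4,\i);}
\draw[dashed] (0,0) rectangle (4,4);
\foreach \i in {0,1,2,3,4}{\fill (\i,0) circle (2.5pt); \fill (4,\i) circle (2.5pt);}
\draw[fill=white] (0,4) circle (3pt);
\node at (-.4,4) {$z$};
\node at (4.55,0) {$B$};
\draw[ultra thick,->] (2.5,0)--(2.5,1.5)--(0.5,1.5)--(0.5,2.5)--(0,2.5);
\end{tikzpicture}
\caption{The square $Q$, the faces of $B$ (black dots), and a line of discrepancies as in Lemma \ref{lem:lines}.}\label{fig:square}
\end{figure}

Let $s\in[-1,1]$. Give the entry edges new spins, independent of each other and of the tiles, with mean $s$ on vertical edges and mean $F(s)$ on horizontal edges. The tiles already placed in $Q$ extend these spins to a second configuration $\sigma'$ in $Q$. Let $h'$ be its height function, normalized to agree at the lower left corner with the plane
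\[
\ell_s(x,y)=sx+F(s)y .
\]

\begin{lemma}\label{lem:bernoulli}
For $j>0$ we have $\PP\big(\max_Q|h'-\ell_s|>j\big)\le 2(k+1)^2e^{-j^2/(4k)}$.
\end{lemma}

\begin{proof}
With $t=F(s)$, the definitions of $F$ and $v$ give
\[
(1+s)(1-t)(1-b_2)=(1-s)(1+t)(1-b_1).
\]
Suppose $\sS,\sE$ are independent with means $s,t$. The identity says that the transitions $(+,-)\to(-,+)$ and $(-,+)\to(+,-)$ are equally likely. So $(\sN,\sW)$ has the same law as $(\sS,\sE)$.

Call a path of faces a staircase if it goes from the lower left to the upper right corner of $Q$ by steps right and up. The spins of $\sigma'$ crossed by the staircase $B$ are independent, with means $s$ and $t$. By the previous paragraph, this property survives when a staircase is moved across one vertex, from its incoming to its outgoing edges. It therefore holds for all staircases. Every face of $Q$ lies on a staircase, so the value of $h'-\ell_s$ there is a centered sum of at most $2k$ independent $\pm1$ variables. By Hoeffding's inequality \cite{H}, such a sum exceeds $j$ in absolute value with probability at most $2e^{-j^2/(4k)}$.
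\end{proof}

\section{Limit Shapes}

\subsection{The Maximum Principle}
We keep the notation of Section \ref{sec:square} and put $D=h-h'$.

\begin{lemma}\label{lem:lines}
For integers $j\ge1$ we have $\PP\big(\Omega\cap\{D(z)>\max_BD+2j\}\big)\le 2k\theta^j$.
\end{lemma}

\begin{proof}
Call an edge in $Q$ a \emph{discrepancy} if $\sigma$ and $\sigma'$ differ on it. The function $D$ jumps by $\pm2$ across discrepancies and is unchanged across other edges. The \emph{level} of a discrepancy is the average of $D$ over the two adjacent faces. We join discrepancies into lines, according to the incoming spins of $\sigma$ and $\sigma'$ at each vertex.
\begin{enumerate}
\item If no discrepancy comes in, none goes out.
\item If one comes in, then exactly one goes out, because the tile preserves order and sums. We join the two. Both have level $\frac12(D_{\mathsf{SW}}+D_{\mathsf{NE}})$, where the subscripts denote faces around the vertex.
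\item If the incoming pairs are $(+,+)$ and $(-,-)$, two discrepancies go out.
\item If the incoming pairs are $(+,-)$ and $(-,+)$, we speak of a \emph{collision}. At a sorting tile the outgoing pairs agree, and both lines end. At an elbow or a cross, two discrepancies go out.
\end{enumerate}
Whenever two discrepancies go out, we join south to west and east to north. Both levels then change by
\[
\tfrac12(D_{\mathsf{NW}}-D_{\mathsf{SE}})=\tfrac12\big((\sW-\sS)-(\sigma'_{\mathsf W}-\sigma'_{\mathsf S})\big),
\]
which vanishes in case (3) and at an elbow. Thus every discrepancy lies on a line starting at an entry edge. The level of a line changes only when it survives a collision at a vertex that is not an elbow, and then by $\pm2$.

To count such collisions, condition on the entry spins of $\sigma'$ and on the positions of the elbows, assuming that $\Omega$ holds. The remaining tiles are independent, and each is a cross with probability $\theta$ and a sorting tile otherwise. Reveal them row by row from the bottom, in each row starting at an elbow and going once around the cylinder to the left. Whatever leaves an elbow to the west, spin or line, entered it from the south. So before a tile is revealed, we already know the incoming spins at its vertex and which lines arrive there. Each time a given line has a collision away from the elbows, it therefore survives with conditional probability $\theta$. There are $2k$ entry edges. Hence, outside an event of probability at most $2k\theta^j$, every line changes its level fewer than $j$ times.

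Assume this, and walk from $z$ down the left side of $Q$. If we cross no discrepancy, then $D(z)$ equals the value of $D$ at the lower left corner, which is in $B$. Otherwise the first discrepancy we cross has level at least $D(z)-1$. Its line starts at an entry edge of level at least $D(z)-1-2j$. One of the two faces of $B$ adjacent to that edge has $D\ge D(z)-2j$.
\end{proof}

Since $F(\pm1)=\pm1$, we can extend $F$ continuously from $[-1,1]$ to $\RR$ by setting $F(s)=s$ for $|s|>1$. From now on $F$ denotes this extension, and $\ell_s$ is defined for all real $s$. The Lipschitz constant of $F$ is $K=(1+|v|)/(1-|v|)$.

\begin{proposition}\label{prop:max}
Let $s\in\RR$ and let $j\ge1$ be an integer. The probability that $\Omega$ holds and the inequality
\begin{equation}\label{eq:max}
(h-\ell_s)(z)\le\max_{B_k(z)}\,(h-\ell_s)+4j
\end{equation}
fails is at most $p(k,j)=2k\theta^j+2(k+1)^2e^{-j^2/(4k)}$.
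\end{proposition}

\begin{proof}
For $|s|\le1$, combine Lemmas \ref{lem:bernoulli} and \ref{lem:lines}. For $s>1$ the function $h-\ell_s$ increases with every step down, and for $s<-1$ it increases with every step to the right. In these two cases \eqref{eq:max} always holds.
\end{proof}

\subsection{Comparison with Smooth Barriers}
Let $\psi$ be a $C^1$ function on $\RR\times[0,\infty)$. We call it \emph{$A$-regular} if $\psi_x$ and $\psi_y$ take values in $[-1,1]$ and are $A$-Lipschitz for the maximum norm on $\RR^2$. We call it an \emph{upper barrier} if
\[
\psi_y\ge F(\psi_x)\qquad\text{and}\qquad\psi(\cdot,0)\ge\chi_\eta,
\]
and a \emph{lower barrier} if both inequalities are reversed.

\begin{proposition}\label{prop:barrier}
For $A,\delta>0$ there are $c,\epsilon_0>0$ such that, for all $\epsilon<\epsilon_0$ and all $\eta$, the following holds with $\mu_\eta$-probability at least $1-e^{-c/\epsilon}$. On $\Lambda_\epsilon$ we have $\varphi\le\psi+\delta$ for every $A$-regular upper barrier $\psi$, and $\varphi\ge\psi-\delta$ for every $A$-regular lower barrier $\psi$.
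\end{proposition}

\begin{proof}
We have made no assumption on the sign of $v$, so by \eqref{eq:flip} it is enough to treat upper barriers. Put
\[
\lambda=\frac{\delta}{2T},\quad \gamma=\min\Big(1,\frac{\lambda}{3K+2}\Big),\quad r=\min\Big(\frac\gamma A,\frac\delta4,\frac L2\Big),\quad k=\Big\lfloor \frac r\epsilon\Big\rfloor,\quad j=\Big\lfloor\frac{\gamma k}8\Big\rfloor .
\]
Inequality \eqref{eq:max} depends only on the position of $z$ on the cylinder. By Proposition \ref{prop:max} and Lemma \ref{lem:tiles}, it holds for all faces with $n\ge k$ and all $s\in\gamma\ZZ\cap[-4,4]$, outside a set of $\mu_\eta$-probability at most
\begin{equation}\label{eq:error}
9\gamma^{-1}MN\,p(k,j)+2Nq^M .
\end{equation}
This is exponentially small in $1/\epsilon$, because $j,k,M,N$ are all of order $1/\epsilon$. Fix a configuration outside this set. The rest of the proof is deterministic.

Let $\psi$ be an $A$-regular upper barrier and put $U=\varphi-\psi-\lambda y$ on $\Lambda_\epsilon$. We have $U\le0$ at $y=0$, and $\varphi,\psi$ are $1$-Lipschitz in $y$. Hence $U\le2y$.

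Take a face $z$ with $n\ge k$, and choose $s\in\gamma\ZZ$ with $2\gamma\le s-\psi_x(\epsilon z)\le3\gamma$. Then $|s|\le4$. On the square $\epsilon Q$ the derivatives of $\psi$ are within $Ar\le\gamma$ of their values at $\epsilon z$. So on this square the function $g=\ell_s-\psi-\lambda y$ satisfies
\[
g_x\ge\gamma,\qquad g_y\le F(s)-F(\psi_x(\epsilon z))+\gamma-\lambda\le(3K+1)\gamma-\lambda\le-\gamma .
\]
Thus $g(\epsilon w)\ge g(\epsilon z)+\gamma k\epsilon$ for every $w\in B_k(z)$. Since $U=(\varphi-\ell_s)+g$ and $4j\le\gamma k/2$, inequality \eqref{eq:max} gives a face $w\in B_k(z)$ with
\[
U(\epsilon w)\ge U(\epsilon z)+\gamma k\epsilon/2 .
\]
Repeat this step from $w$. As $U\le 2T$, after finitely many steps we reach a face with $n<k$, where $U\le2r\le\delta/2$. Therefore $U\le\delta/2$ everywhere, and $\varphi-\psi\le\delta/2+\lambda T=\delta$.
\end{proof}

\subsection{The Limit Shape Equation}
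Suppose $v>0$, so that $F$ is strictly concave on $[-1,1]$. For a $1$-Lipschitz function $\chi$ and $y\ge0$, the Hopf--Lax formula reads
\begin{equation}\label{eq:HL}
\Phi[\chi](x,y)=\min_{\xi\in\RR}\big(\chi(\xi)+G(x-\xi,y)\big),\qquad G=\max_{|s|\le1}\ell_s .
\end{equation}
An \emph{entropy solution} of \eqref{eq:burgers} is a weak solution of the initial value problem for $\rho_y=\pa_xF(\rho)$, with values in $[-1,1]$, such that for some constant $C$
\begin{equation}\label{eq:oleinik}
\rho(x+a,y)-\rho(x,y)\le Ca/y\qquad\text{for almost all $x\in\RR$ and $a,y>0$.}
\end{equation}
By Oleinik's theorem it is determined by its initial data \cite[Section 3.4]{Evans}; we use this only to speak of \emph{the} entropy solution. For $v<0$ the definitions are transported by \eqref{eq:flip}. This exchanges $\min$ and $\max$ in \eqref{eq:HL} and replaces $\rho$ by $-\rho$ in \eqref{eq:oleinik}.

\begin{theorem}
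For every $\delta>0$ there are $c,\epsilon_0>0$, depending only on $\delta,b_1,b_2,L,T$, such that for all $\epsilon<\epsilon_0$ and every boundary condition $\eta$,
\begin{equation}\label{eq:main}
\mu_\eta\Big(\sup_{\Lambda_\epsilon}\big|\varphi-\Phi[\chi_\eta]\big|>\delta\Big)\le e^{-c/\epsilon}.
\end{equation}
If the boundary conditions stabilize to $\chi$, then $\varphi$ converges in probability to $\varphi_0=\Phi[\chi]$, uniformly on $\Lambda_\epsilon\cap([0,L]\times[0,T])$. The limit shape satisfies $\pa_y\varphi_0=F(\pa_x\varphi_0)$ almost everywhere, and $\rho=\pa_x\varphi_0$ is the entropy solution of \eqref{eq:burgers} with initial data $\chi'$.
\end{theorem}

We use the following classical facts, which are proved in Appendix \ref{app:HL}.

\begin{lemma}\label{lem:HL}
Let $v>0$, let $\chi$ be $1$-Lipschitz, and put $\Phi=\Phi[\chi]$.
\begin{enumerate}
\item $G$ and $\Phi$ are $1$-Lipschitz in each variable, $G(x,0)=|x|$ and $\Phi(x,0)=\chi(x)$. The minimum in \eqref{eq:HL} is attained in $[x,x+Ky]$.
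\item For $y>0$ the function $G$ is $C^1$ and $G_y=F(G_x)$. On $\{y\ge\delta\}$ its partial derivatives are $(C/\delta)$-Lipschitz, where $C$ depends only on $v$.
\item $\Phi_y=F(\Phi_x)$ almost everywhere, and $\Phi_x$ is an entropy solution with initial data $\chi'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the Theorem]
By \eqref{eq:flip} we may assume $v>0$. Write $\Phi=\Phi[\chi_\eta]$, and work on the event of Proposition \ref{prop:barrier} with $A=\max(C,4)/\delta$.

For each $\xi\in\RR$, the function
\[
\psi^\xi(x,y)=\chi_\eta(\xi)+G(x-\xi,y+\delta)+\delta
\]
is $A$-regular and solves $\psi_y=F(\psi_x)$. Moreover $\psi^\xi(x,0)\ge\chi_\eta(\xi)+|x-\xi|\ge\chi_\eta(x)$. So it is an upper barrier, and
\[
\varphi\le\min_\xi\psi^\xi+\delta\le\Phi+3\delta .
\]

For the opposite bound take
\[
\psi(x,y)=\frac1{\delta^2}\int_0^\delta\!\!\int_0^\delta\Phi(x+a,y+b)\,da\,db\;-\;\delta ,
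\]
so that $\Phi-2\delta\le\psi\le\Phi$. The partial derivatives of $\psi$ are the averages of those of $\Phi$ over a square of side $\delta$, and hence $\psi$ is $(4/\delta)$-regular. Since $\Phi_y=F(\Phi_x)$ almost everywhere and $F$ is concave on $[-1,1]$, Jensen's inequality gives $\psi_y\le F(\psi_x)$. So $\psi$ is a lower barrier, and
\[
\varphi\ge\psi-\delta\ge\Phi-3\delta .
\]

Replacing $\delta$ by $\delta/3$ proves \eqref{eq:main}. By part (1) of Lemma \ref{lem:HL}, on $[0,L]\times[0,T]$ we have $|\Phi[\chi_\eta]-\Phi[\chi]|\le\max_{[0,L+KT]}|\chi_\eta-\chi|$, which tends to $0$ for stabilizing boundary conditions. The last assertion is part (3).
\end{proof}

\begin{remark}
The proof gives a rate. For small $\delta$ and $A$ of order $1/\delta$, the parameters $\gamma,k,j$ have orders $\delta$, $\delta^2/\epsilon$, $\delta^3/\epsilon$, so $j^2/k$ has order $\delta^4/\epsilon$. Hence \eqref{eq:error} still tends to $0$ when $\delta$ is a large multiple of $(\epsilon\log\epsilon^{-1})^{1/4}$. With probability tending to $1$, uniformly in $\eta$, the distance in \eqref{eq:main} is at most of this order.
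\end{remark}

\begin{remark}
The number of paths between the faces $(m_1,n)$ and $(m_2,n)$ is half of $h(m_2,n)-h(m_1,n)+m_2-m_1$. For $v>0$, the path density $u=(1+\rho)/2$ has leftward flux $\frac12(1+F(2u-1))=Ku/(1+(K-1)u)$. Summing over rows and reflecting the $x$ axis, we recover \cite[Theorem 1.1]{A2}, where the names of $b_1$ and $b_2$ are exchanged.
\end{remark}

\section{The Limit Shape for Domain Wall Data}

Let $v>0$, and let the initial slope be $1$ on $(0,x_1)$ and $-1$ on $(x_1,L)$, as in Example 3 of \cite{RS}. Then $\chi(x)=\min_{i\in\ZZ}\big(i(2x_1-L)+|x-iL|\big)$. Formula \eqref{eq:HL} commutes with minima, and it sends $|x|$ to $G$ because $G$ is $1$-Lipschitz in $x$. Therefore
\[
\varphi_0(x,y)=\min_{i\in\ZZ}\big(i(2x_1-L)+G(x-iL,y)\big).
\]
By \eqref{eq:sstar} below,
\[
G(x,y)=\begin{cases}
\dfrac1v\Big(|x|+y-2\sqrt{(1-v^2)\,|x|\,y}\Big), & -Ky\le x\le -y/K,\\[6pt]
|x+y|, & \text{otherwise.}
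\end{cases}
\]
The shocks lie where the minimizing index changes. When $x_1=L/2$ and $L\to\infty$, only the term $i=0$ contributes on a given bounded set, and we obtain the rarefaction fan of \cite{BCG}.

\appendix

\section{Tiles and the Boltzmann Measure}\label{app:tiles}

\begin{proof}[Proof of Lemma \ref{lem:tiles}]
Fix the spins entering a row from below. The total weight of all fillings of the row is the expected number of fillings that agree with its tiles. Such a filling is determined by the spin of one horizontal edge, so there are at most two, and there is exactly one if the row contains an elbow. The total weight is thus at most $1+q^M$. (Its exact value is computed in \cite[Appendix A]{RS}.) Summing out the rows from the top gives $Z\le(1+q^M)^N$, and hence $Z^{-1}\ge1-Nq^M$.

Every configuration $\tau$ with lower boundary $\eta$ satisfies $W(\tau)\ge\PP(\Omega\cap\{\sigma=\tau\})$. Since $\PP(\Omega)\ge1-Nq^M$, we conclude that
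\[
1-\mu_\eta(\mathcal B)\ge(1-Nq^M)\,\PP(\Omega\cap\{\sigma\notin\mathcal B\})\ge1-\PP(\Omega\cap\{\sigma\in\mathcal B\})-2Nq^M .\qedhere
\]
\end{proof}

\section{The Hopf--Lax Formula}\label{app:HL}

\begin{proof}[Proof of Lemma \ref{lem:HL}]
For $y>0$ the function $s\mapsto sx+F(s)y$ is strictly concave on $[-1,1]$. Its unique maximizer is $s_*(x/y)$, where
\begin{equation}\label{eq:sstar}
s_*(u)=\begin{cases}
-1, & u\le-K,\\
\frac1v\Big(\sqrt{(1-v^2)/|u|}-1\Big), & -K\le u\le-1/K,\\
1, & u\ge-1/K .
\end{cases}
\end{equation}
Hence $G$ is $C^1$ there, with gradient $(s_*,F(s_*))$ evaluated at $x/y$. The function $s_*$ is Lipschitz, and its derivative vanishes outside a bounded interval. So the second derivatives of $G$ are $O(1/y)$. This proves (2).

Each $\ell_s$ with $|s|\le1$ is $1$-Lipschitz in each variable, and maxima and minima preserve this property. Clearly $G(x,0)=|x|$. The function $\xi\mapsto G(x-\xi,y)$ has slope $-1$ for $\xi< x$ and slope $1$ for $\xi> x+Ky$. As $\chi$ is $1$-Lipschitz, the minimum in \eqref{eq:HL} is attained in $[x,x+Ky]$. In particular $\Phi(x,0)=\chi(x)$. This proves (1).

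By Rademacher's theorem the Lipschitz function $\Phi$ is differentiable almost everywhere. Take a point of differentiability with $y>0$, and a minimizer $\xi$ for it. The function $\chi(\xi)+G(\cdot-\xi,\cdot)$ touches $\Phi$ from above at this point, so their gradients agree, and $\Phi_y=F(\Phi_x)$ by (2). Multiply this identity by $\zeta_x$, where $\zeta$ is smooth with compact support in $\RR\times[0,\infty)$, and integrate by parts twice. With $\rho=\Phi_x$ we get
\[
\int_0^\infty\!\!\int_\RR\big(\rho\,\zeta_y-F(\rho)\,\zeta_x\big)\,dx\,dy+\int_\RR\chi'(x)\,\zeta(x,0)\,dx=0 ,
\]
so $\rho$ is a weak solution with initial data $\chi'$. Finally, by (2), each function $x\mapsto G(x-\xi,y)-Cx^2/(2y)$ is concave. A minimum of concave functions is concave, so $\Phi(x,y)-Cx^2/(2y)$ is concave in $x$. This gives \eqref{eq:oleinik} and proves (3).
\end{proof}

\end{document}
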